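\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The Strong Maximum Principle without rotational symmetry]{On the Strong Maximum Principle and Hopf's Lemma without Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for the Strong Maximum Principle to hold for
$$\sum_{i=1}^N g_i(u_{x_i}^2)u_{x_ix_i}=0$$
with arbitrary nonnegative $g_i$ and, more generally, for the minimizers of any even convex function of the gradient. The same condition governs Hopf's Lemma at flat boundaries and, under a regularity assumption that cannot simply be dropped, at curved ones.
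\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be open and connected, and let $g_1,\dots,g_N$ be nonnegative functions on $[0,+\infty)$. The operator
\begin{equation}\label{F}
F(u)=\sum_{i=1}^N g_i(u_{x_i}^2)u_{x_ix_i}
\end{equation}
is the Euler--Lagrange operator of $J(u)=\int L(\nabla u)\,dx$, where
\begin{equation}\label{sep}
L(\xi)=\sum_{i=1}^NL_i(\xi_i),\qquad L_i(t)=\int_0^{|t|}(|t|-s)\,g_i(s^2)\,ds.
\end{equation}
For this $L$, and for any other even convex Lagrangian, we ask when the supersolutions have the following two properties.

\medskip
{\it The Strong Maximum Principle: a supersolution having a minimum point in $\Omega$ is constant.}

\medskip
{\it Hopf's Lemma: if a supersolution satisfies $u>u(z)$ in $\Omega$, where $z\in\partial\Omega$, and if $\Omega$ contains a ball having $z$ on its boundary, with inner normal $\nu$ there, then}
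$$\liminf_{t\to0^+}\frac{u(z+t\nu)-u(z)}{t}>0.$$

For uniformly elliptic equations both go back to Hopf \cite{h1,h2}. Sharp conditions for isotropic quasilinear operators with absorption are in \cite{vaz,ps}. Cellina \cite{cel} characterized the rotationally symmetric convex Lagrangians satisfying the Strong Maximum Principle, and Goncharov and Santos \cite{gs} extended his result to functions of a gauge. In these cases all the sublevel sets of $L$ have the same shape.

The operator (\ref{F}), for which the shape changes with the level, was studied by Bertone, Cellina and Marchini \cite{bcm}. Assuming $g_N\leq g_i\leq1$ and a monotonicity condition on $g_N$, they obtain both properties when $\int_0g_N(t)\,dt/t=+\infty$. For $g_1=\dots=g_{N-1}=1$ and $g_N=g$ they go further: the Strong Maximum Principle holds if $g^{3/2}(t)/(tg'(t))$ has a positive limit at $0$, while, if the limit is zero, the conclusion of Hopf's Lemma fails in some $C^1$ region. For powers, $L_i(t)=|t|^{p_i}$, V\'etois \cite{vet} described the optimal vanishing sets of nonnegative solutions: zeros propagate along the directions of smallest exponent. For $p_i\geq2$, Byun and Kim \cite{bk} recently found the sharp range of exponents for an intrinsic Harnack inequality and, beyond that range, entire solutions vanishing on a hyperplane.

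Here we associate to $L$ a linear subspace $V\subset\R^N$, computed from the sublevel sets of $L$ near the origin. In section 3 we show that minima propagate along $V^\perp$. In section 4 we show that every nonzero vector of $V$ is the normal to a half-space on which a nontrivial nonnegative solution vanishes. This yields a necessary and sufficient condition for the Strong Maximum Principle for every even convex $L$, with no assumption of smoothness, strict convexity or growth (Theorem \ref{char}). In section 5 we prove that Hopf's Lemma holds exactly for the normals $\nu\notin V$. This requires only $L\in C^1$ if the boundary is flat. For balls we need some more regularity, and an example shows that without it Hopf's Lemma can fail while the Strong Maximum Principle holds.

In section 6 we return to (\ref{F}). Set $L_*=\max_iL_i$ and $H_i(t)=\int_0^tsg_i(s^2)\,ds$. Leaving aside the trivial case in which $L_*$ vanishes near $0$, the Strong Maximum Principle holds if and only if
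\begin{equation}\label{Ii}
I_i=\int_0^1\frac{L_*^{-1}(H_i(t))}{t^2}\,dt=+\infty\qquad\mbox{for every }i=1,\dots,N.
\end{equation}
The $g_i$ need not be ordered, monotone or bounded. In particular, for $g_1=\dots=g_{N-1}=1$ and a non decreasing $g_N=g\leq1$, each of the two properties is equivalent to
$$\int_0\frac{\sqrt{g(t)}}{t}\,dt=+\infty.$$

The integrals (\ref{Ii}) are of the type found in \cite{vaz,ps}, with the least degenerate direction in the role of the absorption term. Propagation of minima along distinguished directions is familiar from the linear theory of Bony \cite{bony}. Unlike \cite{bcm}, we construct no subsolutions: our main tool is a discrete version, valid for any convex $L$, of Moser's logarithmic estimate \cite{mos}. We also use the inf-convolutions of viscosity theory \cite{cil} and the Hilbert--Haar existence theorem. We do not know a characterization for Lagrangians that are not even.

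\section{Preliminary results}

The following is assumed throughout.

\medskip
{\it Assumption (L): $L:\R^N\to[0,+\infty)$ is convex and even, and $L(0)=0$.}

\medskip
When two functions agree outside a compact set, their energies $J$ are compared on a fixed relatively compact neighbourhood of that set. We write $B_r$ for the open ball of radius $r$ centered at the origin.

\begin{definition}
A continuous function $u$ is a \emph{supersolution} in an open set $\Omega$ if, for some $p\in[1,+\infty]$, we have $u\in W^{1,p}_{loc}(\Omega)$, $L(\nabla u)\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{super}
J(u)\leq J(u+\zeta)
\end{equation}
for every continuous $\zeta\geq0$ in $W^{1,p}$ with compact support in $\Omega$. It is a \emph{solution} if this holds with no restriction on the sign of $\zeta$.
\end{definition}

If $L\in C^1$, convexity shows that a continuous $u\in W^{1,p}_{loc}$ with $\nabla L(\nabla u)\in L^{p'}_{loc}$ and $\Div\nabla L(\nabla u)\leq0$ is a supersolution. This covers the continuous weak supersolutions of \cite{bcm}. If $L\in C^1$ and $u$ is locally Lipschitz, the converse is also true.

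For a locally Lipschitz $u$ the value of $p$ is irrelevant. Indeed, assume (\ref{super}) for Lipschitz variations, and let $\zeta\in W^{1,1}$ with $J(u+\zeta)<+\infty$. Denoting mollification by a subscript, we have
$$J(u)\leq J(u+\tfrac12\zeta_\delta)\leq\tfrac12J((u+\zeta)_\delta)+\tfrac12J(2u-u_\delta),$$
and (\ref{super}) follows as $\delta\to0$, by Jensen's inequality and dominated convergence.

Affine functions are solutions. If $u$ is a supersolution, so are $u(x+y)+c$ and $u(rx)/r$, for $r>0$. We shall use the standard fact that $J$ is lower semicontinuous under uniform convergence.

\begin{lemma}\label{glue}
Let $\Omega$ be the union of the open sets $\Omega_1,\dots,\Omega_m$. Let $u_i\in C(\Omega\cap\overline{\Omega_i})$ be supersolutions in $\Omega_i$, with the same $p$, and set $u(x)=\min\{u_i(x):x\in\Omega_i\}$. If $u_i>u$ on $\Omega\cap\partial\Omega_i$ for every $i$, then $u$ is a supersolution in $\Omega$.
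\end{lemma}

\begin{proof}
Near any point $x_0$, $u$ is the minimum of those $u_i$ for which $x_0\in\Omega_i$, so it has the required regularity. By convexity it is enough to prove (\ref{super}) with $\epsilon\zeta$ in place of $\zeta$, for one $\epsilon>0$. Choose $\epsilon$ so that $w_0=u+\epsilon\zeta<u_i$ on $\Omega\cap\partial\Omega_i$ for every $i$. Define $w_i=\min\{w_{i-1},u_i\}$ in $\Omega_i$ and $w_i=w_{i-1}$ elsewhere. The function $(w_{i-1}-u_i)_+$ has compact support in $\Omega_i$, and using it as a variation of $u_i$ we get $J(w_i)\leq J(w_{i-1})$. Since $w_m=u$, the claim follows.
\end{proof}

For a compact set $Y$ we write
$$u^Y(x)=\min_{y\in Y}u(x+y).$$

\begin{lemma}\label{inf}
i) A locally Lipschitz function that is a locally uniform limit of supersolutions is a supersolution.

ii) Let $u\geq0$ be a supersolution in $\Omega$, and let $U$ be a bounded, open and convex set with $\overline U+Y\subset\Omega$. For every $\epsilon>0$ there is a Lipschitz supersolution $w\geq0$ in $U$ with $u^Y-\epsilon\leq w\leq u^Y$. If $u$ is Lipschitz, $u^Y$ itself is a supersolution in $U$.
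\end{lemma}

\begin{proof}
i) Let $u_n\to u$, and let $\zeta\geq0$ be Lipschitz with compact support. Adding to $u_n$ constants that tend to zero, we can assume $u_n\geq u$ on a neighbourhood of $\supp\zeta$. The variation $(u+\zeta-u_n)_+$ of $u_n$ gives $J(\min\{u_n,u+\zeta\})\leq J(u+\zeta)$. Since $\min\{u_n,u+\zeta\}\to u$, lower semicontinuity yields (\ref{super}).

ii) Let $Y_\delta$ be the closed $\delta$-neighbourhood of $Y$, with $\overline U+Y_\delta\subset\Omega$, and set
$$w(x)=\min_{y\in Y_\delta}\{u(x+y)+\Lambda\dist(y,Y)\}.$$
The minimum is attained at a distance $O(1/\Lambda)$ from $Y$. Hence, for large $\Lambda$, $w$ is $\Lambda$-Lipschitz, and $w\to u^Y$ uniformly as $\Lambda\to+\infty$. Restricting $y$ to finite subsets of $Y_\delta$, we see that $w$ is a uniform limit of minima of finitely many supersolutions. Lemma \ref{glue} and i) apply. The last statement follows from i).
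\end{proof}

\begin{lemma}\label{dir}
Let $G$ be bounded, open and convex. Let $\varphi^-$ be convex and $\varphi^+$ be concave on $\overline G$, both $\Lambda$-Lipschitz, with $\varphi^-=\varphi^+$ on $\partial G$. There is a $\Lambda$-Lipschitz function $v$, with $\varphi^-\leq v\leq\varphi^+$, that minimizes $J$ among the Lipschitz functions having its boundary values.
\end{lemma}

\begin{proof}
The boundary datum satisfies the bounded slope condition with constant $\Lambda$. For a smooth strictly convex Lagrangian the statement is the Hilbert--Haar theorem, together with the comparison with affine functions \cite[Chapter 1]{giu}. In general, approximate $L$ locally uniformly by such Lagrangians, and pass to the limit by Ascoli's theorem and lower semicontinuity.
\end{proof}

We now define the subspace $V$. Set
$$M(t)=\max_{|\xi|\leq t}L(\xi),\qquad D(t)=\frac{M(t)}t.$$
The function $M$ is convex, so $D$ is continuous and non decreasing on $(0,+\infty)$.

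\medskip
{\it Assumption (A): $D(t)>0$ for $t>0$, and $D(t)\to0$ as $t\to0^+$.}

\medskip
In other words, $L$ is differentiable at the origin and does not vanish identically near it. We shall see that the Strong Maximum Principle fails whenever (A) does.

Under (A), set $t_0=1$ and let $t_{k+1}$ be the largest $t\leq t_k/2$ such that $D(t)\leq D(t_k)/2$. Writing $M_k=M(t_k)$ and $D_k=D(t_k)$, we have
\begin{equation}\label{half}
t_{k+1}\leq\frac{t_k}2,\qquad D_{k+1}\leq\frac{D_k}2,\qquad\mbox{with equality in at least one.}
\end{equation}
The sublevel set of $L$ at height $M_k$, rescaled, is the unit ball of the seminorm
$$\|\xi\|_k=\inf\{d>0:L(t_k\xi/d)\leq M_k\}.$$
We have $\|\xi\|_k\leq|\xi|$ and, by convexity,
\begin{equation}\label{gauge}
\|\xi\|_k\leq1+\frac{L(t_k\xi)}{M_k},\qquad\qquad L(t_k\xi)\leq M_k\|\xi\|_k\quad\mbox{if }\|\xi\|_k\leq1.
\end{equation}

\begin{definition}
$V$ is the set of the limits of the sequences $(f_k)$ in $\R^N$ such that
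\begin{equation}\label{V}
\sum_k\big(\|f_k\|_k+|f_{k+1}-f_k|\big)<+\infty.
\end{equation}
\end{definition}

The sequences satisfying (\ref{V}) form a linear space, so $V$ is a subspace of $\R^N$.

\section{A sufficient condition for the Strong Maximum Principle}

\begin{theorem}[Propagation of minima]\label{prop}
Assume (A). Let $u$ be a supersolution in $\Omega$, attaining its minimum at $z\in\Omega$. Then $u$ is constant on the connected component of $\Omega\cap(z+V^\perp)$ containing $z$. In particular, if $V=\{0\}$, the Strong Maximum Principle holds.
\end{theorem}

\begin{remark}\label{iso}
Suppose that $\psi(c|\xi|)\leq L(\xi)\leq\psi(|\xi|)$ near the origin, where $c>0$ and $\psi$ is convex with $\psi(0)=0$. Then $\|\xi\|_k\geq c|\xi|$ for large $k$, so that $V=\{0\}$. This is the case when $L$ is a function of a norm, as in \cite{cel}.
\end{remark}

The proof rests on two lemmas. We call \emph{cut-off} a Lipschitz function $\phi$ with compact support in $\Omega$ such that $0\leq\phi\leq1$ and $|\nabla\phi|\leq1/2$. The first lemma replaces the estimate $\int\phi^2|\nabla\ln u|^2\leq C$ for positive superharmonic functions. The measure $\mu$ will be needed only in section 5.

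\begin{lemma}\label{log}
Let $u\geq0$ be locally Lipschitz in $\Omega$, and let $\mu\geq0$ be a Radon measure such that $J(u)\leq J(u+\zeta)+\int\zeta\,d\mu$ for every Lipschitz $\zeta\geq0$ with compact support. Then, for every cut-off $\phi$ and every $K$,
$$\sum_{k=0}^K\frac1{M_k}\int_{\{u<t_k\phi\}}L(\nabla u)\,dx\leq2|\supp\phi|+2\int_{\supp\phi}\frac{d\mu}{D(\max\{u,t_K\})}.$$
\end{lemma}

\begin{proof}
The sets $E_k=\{u<t_k\phi\}$ decrease with $k$. Set
$$\zeta=\sum_{k=0}^K\frac{(t_k\phi-u)_+}{M_k},\qquad a=\sum_{k=0}^K\frac{\chi_{E_k}}{M_k},\qquad b=\sum_{k=0}^K\frac{\chi_{E_k}}{D_k},$$
so that $\nabla\zeta=b\nabla\phi-a\nabla u$ a.e., and $\zeta=a=b=0$ outside $E_0$. Given $x\in E_0$, let $j\leq K$ be the largest index with $x\in E_j$. By (\ref{half}), at $x$ we have
$$\frac1{M_j}\leq a\leq\frac2{M_j},\qquad\zeta\leq b\leq\frac2{D_j}\leq\frac2{D(\max\{u,t_K\})}.$$
Hence $|\frac ba\nabla\phi|\leq t_j$ and $aL(\frac ba\nabla\phi)\leq aM_j\leq2$. For $0<\epsilon\leq M_K/2$, convexity gives, a.e. in $E_0$,
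$$L(\nabla u+\epsilon\nabla\zeta)\leq(1-\epsilon a)L(\nabla u)+\epsilon aL\left(\tfrac ba\nabla\phi\right)\leq(1-\epsilon a)L(\nabla u)+2\epsilon.$$
Using the variation $\epsilon\zeta$, we obtain $\int aL(\nabla u)\,dx\leq2|E_0|+\int\zeta\,d\mu$, and the claim follows.
\end{proof}

The second lemma shows that the averaged normals to the level sets of $u$ satisfy (\ref{V}).

\begin{lemma}\label{normal}
Let $u\geq0$ be continuous in $\Omega$ and locally Lipschitz in $\{u>0\}$. Suppose that, for every cut-off $\phi$,
\begin{equation}\label{fin}
\sum_k\frac1{M_k}\int_{\{0<u<t_k\phi\}}L(\nabla u)\,dx<+\infty.
\end{equation}
Then $\int_{\{u>0\}}\nabla\eta\,dx\in V$ for every $\eta\in C_0^\infty(\Omega)$.
\end{lemma}

\begin{proof}
We can assume $|\eta|\leq1$. Choose a cut-off with $\phi\geq c>0$ on $\supp\eta$, and set
$$u_k=\min\left\{1,\left(\frac{2u}{ct_k}-1\right)_+\right\},\qquad f_k=\int u_k\nabla\eta\,dx.$$
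The functions $u_k$ increase to $\chi_{\{u>0\}}$. Therefore $\sum_k|f_{k+1}-f_k|\leq\int|\nabla\eta|\,dx$ and $f_k\to\int_{\{u>0\}}\nabla\eta\,dx$.

Let $S_k=\{ct_k/2<u<ct_k\}\cap\supp\eta$. Integrating by parts and using (\ref{gauge}),
$$\|f_k\|_k=\frac2c\left\|\int_{S_k}\eta\,\frac{\nabla u}{t_k}\,dx\right\|_k\leq\frac2c\left(|S_k|+\frac1{M_k}\int_{S_k}L(\nabla u)\,dx\right).$$
The sets $S_k$ are disjoint by (\ref{half}), and $S_k\subset\{0<u<t_k\phi\}$. Hence $\sum_k\|f_k\|_k<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
Assume $u(z)=0$. It is enough to show that $u(z+y)=0$ whenever $y\in V^\perp$ and the segment from $z$ to $z+y$ lies in $\Omega$. Let $U\Subset\Omega$ be an open convex neighbourhood of this segment. For small $\delta$, Lemma \ref{inf} with $Y=\overline{B_\delta}$ gives a Lipschitz supersolution $w\geq0$ in $U$ with $u^Y-\delta\leq w\leq u^Y$. In particular, $w=0$ on $z+B_\delta$.

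By Lemma \ref{log} with $\mu=0$ and Lemma \ref{normal}, $\int_{\{w>0\}}y\cdot\nabla\eta\,dx=0$ for every $\eta\in C_0^\infty(U)$. Thus the distributional derivative of $\chi_{\{w>0\}}$ in the direction $y$ vanishes in $U$, and $w=0$ a.e. on $z+y+B_\delta$. By continuity $w(z+y)=0$, so $u^Y(z+y)\leq\delta$. Let $\delta\to0$.
\end{proof}

\section{A necessary condition for Hopf's Lemma and for the Strong Maximum Principle}

\begin{theorem}\label{core}
Assume (A), and let $\nu\in V$ be a unit vector. There is a Lipschitz supersolution $u$ in $B_1$ such that
$$u(x)=0\ \mbox{ if }x\cdot\nu\leq0,\qquad0<u(x)\leq Ce^{-1/(x\cdot\nu)}\ \mbox{ if }x\cdot\nu>0.$$
Moreover, there is a nonconstant, nonnegative, Lipschitz solution in $B_{1/2}$ that vanishes for $x\cdot\nu\leq0$.
\end{theorem}

So Hopf's Lemma fails for every normal in $V$, and $V^\perp$ cannot be replaced by a larger subspace in Theorem \ref{prop}. We shall also deduce the following characterization.

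\begin{theorem}[The Strong Maximum Principle]\label{char}
For a Lagrangian satisfying (L), the following are equivalent:

i) the Strong Maximum Principle holds for supersolutions, in every connected open set;

ii) it holds for Lipschitz solutions, in every connected open set;

iii) $L$ satisfies (A) and $V=\{0\}$.
\end{theorem}

\begin{remark}
Constant sequences do not suffice in (\ref{V}). In $\R^2$, let $n_i=(1,1/i)$ and
$$L(\xi)=\sum_{i\geq1}2^{-i}\left(|\xi\cdot n_i|-2^{-i}\right)_+.$$
Then $M(t)$ is comparable to $t^2$ on $(0,1]$. Define $j=j(k)$ by $2^{-j-1}<t_k\leq2^{-j}$; it is strictly increasing, with $k\leq j\leq Ck$. We have $L(2^{-j}\xi)\geq4^{-j}(|\xi\cdot n_j|-1)$, and $L(2^{-j}\xi)\leq4^{-j}$ whenever $\sum_i2^{-|i-j|}|\xi\cdot n_i|\leq1$. Hence, for $k\geq1$,
$$c\,|\xi\cdot n_j|\leq\|\xi\|_k\leq C\sum_i2^{-|i-j|}|\xi\cdot n_i|.$$
It follows that $\sum_k\|e\|_k=+\infty$ for every $e\neq0$. On the other hand, $f_k=(-1/j,1)$ has $\|f_k\|_k\leq C/j^2$. So $(0,1)\in V$, and the Strong Maximum Principle fails.
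\end{remark}

The supersolution of Theorem \ref{core} is assembled from the solutions provided by the next lemma, which does not require (A).

\begin{lemma}\label{dip}
There is $c_N>0$, depending only on $N$, with the following property. Let $|f|=1$, $s>0$, $0<d\leq1/6$, and set
$$G=\{x\in B_7:x\cdot f<0\},\qquad S=\{x\in B_1:-3d<x\cdot f<-2d\}.$$
There is a solution $v$ in $G$, with Lipschitz constant at most $16s/d^2$, such that $0\leq v\leq s$, $v=s$ on the flat part of $\partial G$, and
$$\inf_Sv<16t\qquad\mbox{for every $t>0$ such that}\qquad L(sf/d)<c_N\,s\,D(t).$$
\end{lemma}

\begin{proof}
a) Let $v$ be given by Lemma \ref{dir}, with
$$\varphi^-=s(1+x\cdot f/d)_+^2,\qquad\varphi^+=\min\{s,\ \varphi^-+sd^{-2}(49-|x|^2)\}.$$
Suppose that $D(t)>0$ and that $v\geq\sigma=16t$ on $S$. Set $w=\min\{v,\sigma\}$ and $G'=\{x\in G:x\cdot f<-2d\}$. We estimate $\int_{G'}L(\nabla w)$ from above and from below.

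b) Let $\psi=s(1+x\cdot f/d)$ and
$$\zeta=\min\left\{\frac w\sigma,\ \frac{(v-\psi)_+}s\right\}.$$
On $\partial G$ we have $v=0$ where $x\cdot f\leq-d$, and $v\leq\psi$ elsewhere. So $\zeta=0$ on $\partial G$. In $G'$ we have $\psi<-s$, hence $\zeta=w/\sigma$. At almost every point of $G\setminus G'$, $\nabla\zeta$ is one of $0$, $\nabla v/\sigma$, $(\nabla v-sf/d)/s$. For $0<\epsilon<\min\{s,\sigma\}$, convexity gives
$$L(\nabla v-\epsilon\nabla\zeta)-L(\nabla v)\leq\begin{cases}-\epsilon L(\nabla w)/\sigma&\mbox{in }G',\\ \epsilon L(sf/d)/s&\mbox{in }G\setminus G'.\end{cases}$$
Since $v$ is a minimizer,
\begin{equation}\label{up}
\frac1\sigma\int_{G'}L(\nabla w)\,dx\leq|G\setminus G'|\,\frac{L(sf/d)}s.
\end{equation}

c) Choose a unit vector $\omega$ with $L(t\omega)=M(t)$. As $L$ is even, we can take $\omega\cdot f\leq0$. The convex set $\{L\leq M(t)\}$ contains $B_t$ and has $\pm t\omega$ on its boundary, so it lies in the slab $|\xi\cdot\omega|\leq t$. By convexity,
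$$|\xi\cdot\omega|\leq t+\frac{L(\xi)}{D(t)}\qquad\mbox{for every }\xi.$$
For $x\in S$, the ray $x+\rho\omega$, $\rho\geq0$, stays in $G'$ until it meets $\partial B_7$, after a length at most $8$. Along this segment $w$ goes from $16t$ to $0$. So, for a.e. $x\in S$, the integral of $L(\nabla w)$ over the segment is at least $8tD(t)$. Integrating in $x$, we obtain
\begin{equation}\label{low}
8tD(t)|S|\leq8\int_{G'}L(\nabla w)\,dx.
\end{equation}
Both $|S|$ and $|G\setminus G'|$ are comparable to $d$. Hence (\ref{up}) and (\ref{low}) give $c_NsD(t)\leq L(sf/d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
a) Let $f_k\to\nu$ satisfy (\ref{V}). Normalizing, we can assume $|f_k|=1$ for large $k$. With $C_0=\max\{256,2/c_N\}$, set
$$d_k=C_0\big(\|f_k\|_k+\|f_k\|_{k+1}\big)+|f_{k+1}-f_k|+k^{-2},\qquad a_k=4\sum_{j\geq k}d_j.$$
The series converges, because $\|f_k\|_{k+1}\leq\|f_{k+1}\|_{k+1}+|f_{k+1}-f_k|$. We consider only $k\geq k_0$, where $k_0$ is large and $a_{k_0}\leq1/2$.

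b) Apply Lemma \ref{dip} with $f=f_k$, $d=d_k$, $s=128t_k$ and $t=t_{k+1}$. By (\ref{gauge}),
\begin{align*}
L(sf/d)&\leq2sD_{k+1}\|f\|_k/d&&\mbox{if }D_{k+1}=D_k/2,\\
L(sf/d)&\leq sD_{k+1}\|f\|_{k+1}/d&&\mbox{if }t_{k+1}=t_k/2.
\end{align*}
By (\ref{half}) one of the two cases occurs, so $L(sf/d)<c_NsD_{k+1}$. Hence there is $z\in B_1$ with $-3d<z\cdot f<0$ and $v(z)<16t_{k+1}$.

Let $\bar v=\min\{v,64t_k\}$ in $G$ and $\bar v=64t_k$ in $B_7\setminus G$. By Lemma \ref{glue}, $\bar v$ is a supersolution in $B_7$. Set
$$Y=\{y:|y|\leq3,\ y\cdot f\geq0\},\qquad w_k=\bar v^Y+16t_{k+1}\quad\mbox{on }B_2.$$
By Lemma \ref{inf}, $w_k$ is a positive supersolution. Its Lipschitz constant is at most $2^{11}t_kk^4$, which is bounded in $k$. If $x\in B_2$ and $x\cdot f\leq-3d$, then $z-x\in Y$. Therefore
\begin{equation}\label{wk}
w_k\geq64t_k\ \mbox{ where }x\cdot f_k\geq0,\qquad w_k\leq32t_{k+1}\ \mbox{ where }x\cdot f_k\leq-3d_k.
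\end{equation}

c) Set $\Omega_k=\{x\in B_1:x\cdot f_k<a_k\}$ and $u_k(x)=w_k(x-a_kf_k)$. For $x\in B_1\cap\overline{\Omega_{k+1}}$ we have
$$x\cdot f_k\leq a_{k+1}+d_k=a_k-3d_k,$$
so that $x\in\Omega_k$ and $u_k(x)\leq32t_{k+1}$. Let $U_n(x)$ be the minimum of $32t_{k_0}$ and of the values $u_k(x)$ with $k_0\leq k\leq n$ and $x\in\Omega_k$. For these $k$ we have $U_n\leq32t_k$ on $B_1\cap\overline{\Omega_k}$, while $u_k\geq64t_k$ on $B_1\cap\partial\Omega_k$ by (\ref{wk}). By Lemma \ref{glue}, $U_n$ is a supersolution in $B_1$. The $U_n$ are positive, equi-Lipschitz and non increasing in $n$. By Lemma \ref{inf}, they converge to a Lipschitz supersolution $u\geq0$, and $u\leq32t_k\leq32\cdot2^{-k}$ on $\Omega_k$.

If $x\cdot\nu>0$, then $x$ belongs to finitely many $\Omega_k$, and $u(x)>0$. Since $|f_k-\nu|\leq a_k/4$ and $a_k\geq4/k$, the set $\Omega_k$ contains $\{x\in B_1:x\cdot\nu\leq2/k\}$. This shows that $u=0$ for $x\cdot\nu\leq0$, and gives the exponential bound.

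d) Choose $\epsilon>0$ so that $\varphi=\epsilon(x\cdot\nu-\frac14)_+^2\leq u$ on $\overline{B_{1/2}}$. Let $v$ be given by Lemma \ref{dir} in $B_{1/2}$, with $\varphi^-=\varphi$ and $\varphi^+=\varphi+\epsilon(\frac14-|x|^2)$. The function $(v-u)_+$, extended by zero, is an admissible variation of $u$, whence $J(\min\{u,v\})\leq J(v)$ on $B_{1/2}$. So $\min\{u,v\}$ is a minimizer as well. It lies between $\varphi$ and $u$, and it is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Theorem \ref{prop} shows that iii) implies i), and i) implies ii) trivially. In view of Theorem \ref{core}, it remains to prove that ii) fails when (A) does.

If $M(t)=0$ for some $t>0$, then $t(x_1)_+$ has zero energy, and it is a solution contradicting ii).

If $D(t)$ does not tend to zero, there is a nonzero $\pi\in\partial L(0)$. Choose a unit vector $f\perp\pi$, and set $T\xi=\xi+\Lambda(\pi\cdot\xi)\pi$ and $\tilde L=L\circ T$. Then $\tilde L(6f)=L(6f)$, while the function $\tilde D$ associated to $\tilde L$ is everywhere at least $\Lambda|\pi|^3$. For large $\Lambda$, apply Lemma \ref{dip} to $\tilde L$, with $s=1$ and $d=1/6$. Its condition holds for every $t>0$, so the nonconstant solution $v\geq0$ vanishes at a point of $\overline S\subset G$. Then $v(Tx)$ is a solution for $L$, contradicting ii).
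\end{proof}

\section{A sufficient condition for Hopf's Lemma}

In this section $L$ is of class $C^1$, so that, for locally Lipschitz functions, being a supersolution is a local property. Fix a unit vector $\nu$, choose coordinates $x=(x',x_N)$ in which $\nu=(0,1)$, and set
$$q(t)=\nabla L(t\nu)\cdot\nu.$$
For curved boundaries we shall require the following.

\medskip
{\it Assumption (H): there are $C,\alpha>0$ such that, for all small $t>0$ and all $\epsilon\in(0,1]$,}
$$M(2t)\leq CM(t),\qquad q(t+\epsilon t)-q(t)\leq C\epsilon^\alpha D(t).$$

\begin{theorem}[Hopf's Lemma]\label{hopf}
Let $L\in C^1$ satisfy (A), and let $\nu\notin V$. Let $u$ be a positive supersolution in
$$P=\{x\in B_r:x_N>\kappa|x'|^{1+\beta}\},\qquad r,\beta>0,\quad\kappa\geq0.$$
If $\kappa>0$, assume also (H). Then $\liminf_{t\to0^+}u(t\nu)/t>0$.
\end{theorem}

Together with Theorem \ref{core}, this shows that the conclusion of Hopf's Lemma holds if and only if $\nu\notin V$: always on half-balls, and on balls under (H).

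\begin{remark}\label{major}
The proofs of Theorems \ref{prop} and \ref{hopf} use only the following properties of $M$: it is convex, $M(0)=0$, it satisfies (A), and $L(\xi)\leq M(|\xi|)$. Both theorems remain true if $D$, $t_k$, $\|\cdot\|_k$, $V$ and (H) refer to any such function $M$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{hopf}]
Suppose that the lower limit is zero. We cut $u$ into thin layers near the origin, enlarge them to the same width, and pile them up. The result is almost a supersolution and vanishes on a half-space, and this will force $\nu\in V$.

a) If $\kappa>0$, by (H) there is $Q>0$ such that $D(t)\leq C\delta^{-Q}D(\delta t)$ for small $t$ and $\delta\in(0,1]$. Fix $\gamma\in(0,1)$ with $\alpha(\beta-\gamma)>Q\gamma$. If $\kappa=0$, take $\gamma=1/2$. Set
$$r_n=4^{-n},\qquad\delta_n=r_n^\gamma,\qquad C_n=\{|x'|\leq r_n,\ r_{n+1}\delta_{n+1}\leq x_N\leq r_n\delta_n\}.$$
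For $n\geq n_0$ we have $C_n\subset P$. Let $m_n$ be the minimum of $u(x)/x_N$ on $C_{n_0}\cup\dots\cup C_n$. The sequence $m_n$ is positive and non increasing, and it tends to zero.

For $n\geq n_1$, with $n_1\geq n_0$ large, we can choose $\epsilon_n\in(0,1]$ so that
\begin{equation}\label{eps}
b_n=\frac{\epsilon_n\delta_n}{1024}>\kappa r_n^\beta,\qquad\sum_n\frac{\lambda_n}{D(m_{n+1}\delta_{n+1}/2)}<+\infty,
\end{equation}
where $\lambda_n=q((1+\epsilon_n)m_{n+1})-q(m_{n+1})$. If $\kappa=0$, this follows from the continuity of $q$. If $\kappa>0$, take $\epsilon_n=2048\kappa r_n^{\beta-\gamma}$; by (H), the terms of the series are at most $Cr_n^{\alpha(\beta-\gamma)-Q\gamma}$.

b) We claim that there is a Lipschitz supersolution $w_n$ in $\{|x'|<1/4,\ 0<x_N<\delta_n\}$ such that $0\leq w_n\leq h_n$ and
$$w_n=a_nx_N\ \mbox{ near }x_N=0,\qquad w_n=h_n+m_n(x_N-\delta_n)\ \mbox{ near }x_N=\delta_n,$$
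where $0<a_n\leq(1+\epsilon_n)m_{n+1}$ and $m_n\delta_n/2\leq h_n\leq2m_n\delta_n$.

If $m_{n+1}=m_n$, take $w_n=m_nx_N$. Otherwise, the minimum $m_{n+1}$ is attained in $C_{n+1}$. The function $u_n(x)=u(r_nx)/r_n$ is a positive supersolution in a neighbourhood of $\{|x'|\leq1,\ b_n\leq x_N\leq\delta_n\}$. It is at least $m_n\delta_n$ on the top of this cylinder, and it equals $m_{n+1}\theta$ at some point $(z',\theta)$ with $|z'|\leq1/4$ and $\delta_n/256\leq\theta\leq\delta_n/4$.

Choose $m'\in(m_{n+1},m_n)$ with $m'\leq(1+\epsilon_n/4)m_{n+1}$. Let $\ell(x_N)$ be the continuous function with $\ell(\theta)=m'\theta$ that has slope $a_n=(1+\epsilon_n)m_{n+1}$ for $x_N<\theta$ and slope $m_n$ for $x_N>\theta$. Since $b_n\leq\epsilon_n\theta/4$, we have
$$\ell(b_n)\leq0,\qquad\ell(\theta)>m_{n+1}\theta,\qquad\ell(\delta_n)<m_n\delta_n.$$
Let $Y=\{(y',0):|y'|\leq1/2\}$. For $|x'|\leq1/4$, the function $u_n^Y$ is larger than $\ell$ at the heights $b_n$ and $\delta_n$, and smaller than $\ell$ at the height $\theta$. By Lemma \ref{inf}, the same strict inequalities hold for a Lipschitz supersolution $w\geq0$ in $\{|x'|<1/4,\ b_n<x_N<\delta_n\}$. Set
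$$w_n=\min\{w,\ell\}-\ell(0)\ \mbox{ for }x_N>b_n,\qquad w_n=\ell-\ell(0)\ \mbox{ for }x_N\leq b_n.$$
Near the height $\theta$, where $\ell$ has its corner, the minimum equals $w$. Near the heights $b_n$ and $\delta_n$ it equals $\ell$. So $w_n$ is locally a supersolution, and the claim holds with $h_n=a_n\theta+m_n(\delta_n-\theta)$.

c) Let $y_n=\sum_{j\geq n}\delta_j$ and $c_n=\sum_{j\geq n}h_j$. On $Z=\{|x'|<1/4,\ |x_N|<y_{n_1}\}$ define $U=0$ for $x_N\leq0$ and
$$U(x)=c_{n+1}+w_n(x',x_N-y_{n+1})\qquad\mbox{for }y_{n+1}\leq x_N\leq y_n.$$
The function $U$ is continuous, and it is positive and locally Lipschitz for $x_N>0$. It is affine on both sides of the section $x_N=y_{j+1}$, where its value is $c_{j+1}\geq m_{j+1}\delta_{j+1}/2$ and its slope passes from $m_{j+1}$ to $a_j$.

For $n>n_1$, the function $U_n=\max\{U,c_n\}$ is Lipschitz, equal to $c_n$ for $x_N\leq y_n$ and to $U$ for $x_N\geq y_n$. Denoting by $\sigma_j$ the surface measure on $Z\cap\{x_N=y_j\}$, we have
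$$\Div\nabla L(\nabla U_n)\leq\mu_n=q(m_n)\sigma_n+\sum_{j=n_1}^{n-1}\lambda_j\sigma_{j+1}.$$
By convexity, Lemma \ref{log} applies to $U_n$ and $\mu_n$. For every cut-off $\phi$ in $Z$ it gives
$$\sum_{k=0}^K\frac1{M_k}\int_{\{c_n<U<t_k\phi\}}L(\nabla U)\,dx\leq2|Z|+C\frac{q(m_n)}{D_K}+C\sum_{j\geq n_1}\frac{\lambda_j}{D(c_{j+1})},$$
with $C$ depending only on $N$. The last series converges by (\ref{eps}), and $q(m_n)\to0$. Letting first $n$ and then $K$ tend to infinity, we see that $U$ satisfies (\ref{fin}). By Lemma \ref{normal},
$$\int_{\{x_N>0\}}\nabla\eta\,dx=-\nu\int\eta(x',0)\,dx'\in V$$
for every $\eta\in C_0^\infty(Z)$. Hence $\nu\in V$, a contradiction.
\end{proof}

We do not claim that (H) is optimal, but it cannot simply be omitted.

\begin{theorem}\label{ex}
There is a Lagrangian of class $C^1$ on $\R^2$, of the form (\ref{sep}) and comparable to $|\xi|^{3/2}$ near the origin, for which the Strong Maximum Principle holds and Hopf's Lemma fails.
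\end{theorem}

\begin{proof}
a) For $k\geq1$ let $0<\tau_k\leq4^{-k-1}$, to be chosen below. Let $A$ be the odd, continuous, non decreasing function such that
$$A(4^{-k}+\tau_k\theta)=2^{-k-1}(3+\theta)\qquad\mbox{for }|\theta|\leq1,\ k\geq1,$$
and that is constant on the remaining intervals of $(0,+\infty)$. Set $L(\xi)=\frac23|\xi_1|^{3/2}+\int_0^{\xi_2}A(t)\,dt$. For small $t>0$, $A(t)$ is comparable to $\sqrt t$. By Remark \ref{iso} and Theorem \ref{prop}, the Strong Maximum Principle holds.

b) Let $h_k=2^{-8^k}$, so that $h_{k+1}=h_k^8$. Fix $\chi\in C_0^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. For $h_{k+1}\leq x_2<h_k$ set
$$m(x)=4^{-k}+\tau_k\left(1-2\chi\left(\frac{x_1}{h_k^4}\right)\frac{h_k-x_2}{h_k-h_{k+1}}\right).$$
On $P=\{x_1^2<x_2<h_{k_0}\}$, with $k_0$ large, define
$$\rho(x)=\int_0^{x_2}m(x_1,t)\,dt,\qquad u(x)=\rho(x)-|x_1|^{5/2}.$$
For $x\in P$ with $h_{k+1}\leq x_2<h_k$, we have $4^{-k-2}x_2\leq\rho\leq2\cdot4^{-k}x_2$ and $|x_1|^{5/2}\leq h_k^{1/4}x_2$. Hence $u>0$ in $P$, and $u(0,t)=o(t)$.

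c) It remains to check that $u$ is a supersolution. The derivatives $\rho_{x_1}$ and $\rho_{x_1x_1}$ vanish outside the disjoint strips $h_j^4\leq|x_1|\leq2h_j^4$, and on the $j$-th strip they are bounded by $C\tau_jh_j^{-8}$. Choose the $\tau_j$ so small that $|\rho_{x_1}|\leq|x_1|^{3/2}$ and $|\rho_{x_1x_1}|\leq|x_1|^{1/2}$. Then the first component of $\nabla L(\nabla u)$ is absolutely continuous in $x_1$, with derivative
$$\tfrac12|u_{x_1}|^{-1/2}u_{x_1x_1}\leq-c|x_1|^{-1/4},$$
where $c>0$ is an absolute constant.

The second component is $A(m)$. It is continuous in $P$: on $P\cap\{x_2=h_{k+1}\}$ we have $|x_1|<h_k^4$, and both one-sided limits equal $2^{-k}$. For $h_{k+1}<x_2<h_k$, its derivative in $x_2$ vanishes if $|x_1|\geq2h_k^4$, and it is at most $2^{1-k}/h_k$ otherwise. In the latter case $c|x_1|^{-1/4}\geq c/(2h_k)$. So $\Div\nabla L(\nabla u)\leq0$ in $P$, if $k_0$ is large. Since $P$ contains a ball tangent to $\partial P$ at the origin, Hopf's Lemma fails.
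\end{proof}

\section{A necessary and sufficient condition for the operator $F$}

Let $L$ be given by (\ref{sep}), where the functions $s\mapsto g_i(s^2)$ are nonnegative and locally integrable on $[0,+\infty)$. Then $L\in C^1$. We assume that $L_*(t)=\max_iL_i(t)>0$ for $t>0$, which here is equivalent to (A). Let $e_1,\dots,e_N$ be the canonical basis, and let $I_i$ be the integrals in (\ref{Ii}).

\begin{theorem}\label{thF}
$V$ is the span of the vectors $e_i$ for which $I_i<+\infty$. Consequently, the Strong Maximum Principle holds for (\ref{F}) if and only if $I_i=+\infty$ for every $i$.
\end{theorem}

For $L_i(t)=|t|^{p_i}$, $p_i>1$, the integral $I_i$ diverges exactly when $p_i$ is the smallest exponent, in agreement with \cite{vet}. In this case (H) holds for every $\nu$. For bounded coefficients we obtain the following.

\begin{corollary}\label{cor}
Suppose that $g_i\leq1$ near $0$, for every $i$. If
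\begin{equation}\label{sq}
\int_0^1\frac{\sqrt{H_i(t)}}{t^2}\,dt=+\infty\qquad\mbox{for every }i,
\end{equation}
then Hopf's Lemma and the Strong Maximum Principle hold. If some $g_j$ is bounded away from zero near $0$, condition (\ref{sq}) is also necessary for each of them. When $g_i$ is non decreasing near $0$, the $i$-th integral in (\ref{sq}) diverges if and only if $\int_0\sqrt{g_i(t)}\,dt/t=+\infty$.
\end{corollary}

\begin{remark}
Under the assumptions of \cite{bcm}, $g_N$ is non decreasing and $g_N\leq g_i\leq1$ near $0$. So both properties hold as soon as $\int_0\sqrt{g_N(t)}\,dt/t=+\infty$. This is weaker than the hypothesis $\int_0g_N(t)\,dt/t=+\infty$ of \cite[Lemma 4 and Theorem 1]{bcm}.

It is also weaker than the hypothesis of \cite[Theorem 3]{bcm}. There $G(\xi)=\int_0^\xi g(s^2/N)\,ds/s$ is finite and $\sqrt{g(\xi^2/N)}\leq CG(\xi)$ near $0$. Hence $\sqrt{g(\xi^2/N)}/\xi\geq G'(\xi)/(CG(\xi))$, which is not integrable at $0$.

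For example, let $g_1=\dots=g_{N-1}=1$ and $g_N(t)=|\ln t|^{-2}(\ln|\ln t|)^{-k}$ near $0$. Each of the two properties holds if and only if $k\leq2$. For every $k>0$ we have $g_N^{3/2}/(tg_N')\to0$, so for $0<k\leq2$ the region of \cite[Theorem 2]{bcm} cannot satisfy the interior ball condition.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thF}]
a) Since $L(\xi)\geq L_i(\xi_i)$, we have $\|\xi\|_k\geq|\xi_i|\,\|e_i\|_k$. So, if $V$ contains a vector whose $i$-th component is not zero, then $\sum_k\|e_i\|_k<+\infty$. Conversely, if this series converges, then $e_i\in V$. Moreover $L_*(t)\leq M(t)\leq\sqrt NL_*(t)\leq L_*(\sqrt Nt)$, so $L_*^{-1}$ and $M^{-1}$ are comparable. It remains to prove that
\begin{equation}\label{equiv}
\sum_k\|e_i\|_k<+\infty\quad\Longleftrightarrow\quad\int_0^1\frac{M^{-1}(H_i(t))}{t^2}\,dt<+\infty.
\end{equation}

b) For $\tau>0$ set
$$\theta(\tau)=\int_{\{t>0:\,H_i(t)\geq\tau\}}\frac{dt}{t^2},\qquad h(\tau)=\int_0^\tau\theta(\sigma)\,d\sigma=\int_0^\infty\frac{\min\{H_i(t),\tau\}}{t^2}\,dt.$$
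The function $\theta$ is non increasing. Since $H_i$ is non decreasing and $(L_i(t)/t)'=H_i(t)/t^2$, we have $h(\tau)=\inf_{t>0}(L_i(t)+\tau)/t$. Writing $t=t_k/d$ and using (\ref{gauge}), we obtain
$$\|e_i\|_k\leq\frac{h(M_k)}{D_k}\leq2\|e_i\|_k.$$
By Fubini's theorem,
$$\int_0^1\theta(M(s))\,ds=\int_0^\infty\frac{\min\{1,M^{-1}(H_i(t))\}}{t^2}\,dt.$$
So (\ref{equiv}) amounts to comparing $\sum_kh(M_k)/D_k$ with $\sum_k\Theta_k$, where $\Theta_k=\int_{t_{k+1}}^{t_k}\theta(M(s))\,ds$.

c) If $t_{k+1}=t_k/2$, then $\Theta_k\leq t_{k+1}\theta(M_{k+1})\leq h(M_{k+1})/D_{k+1}$. If $D_{k+1}=D_k/2$, then $M(s)\geq D_ks/2$ on $[t_{k+1},t_k]$, and $\Theta_k\leq2h(M_k)/D_k$. Hence $\sum_k\Theta_k\leq3\sum_kh(M_k)/D_k$.

Conversely, $D_js\geq M(s)$ for $s\leq t_j$, so that
$$\frac{h(M_j)-h(M_{j+1})}{D_j}=\int_{M_{j+1}/D_j}^{t_j}\theta(D_js)\,ds\leq\Theta_j+t_{j+1}\theta(M_{j+1})\leq\Theta_j+2\Theta_{j+1}.$$
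Since $h(0^+)=0$ and $\sum_{k\leq j}1/D_k\leq2/D_j$, we conclude that
$$\sum_k\frac{h(M_k)}{D_k}=\sum_j\big(h(M_j)-h(M_{j+1})\big)\sum_{k\leq j}\frac1{D_k}\leq6\sum_j\Theta_j.$$
This proves (\ref{equiv}). The second statement follows from Theorem \ref{char}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As allowed by Remark \ref{major}, replace $M(t)$ by $\max\{M(t),t^2/2\}$, which equals $t^2/2$ for small $t$. The description of $V$ in step a) above and the equivalence (\ref{equiv}) hold for this function too, with the same proof. So (\ref{sq}) gives $V=\{0\}$. Assumption (H) holds for every $\nu$, because $q'(t)=\sum_ig_i(t^2\nu_i^2)\nu_i^2\leq1$ for small $t$. Theorems \ref{prop} and \ref{hopf} apply.

If some $g_j$ is bounded away from zero near $0$, then $L_*(t)$ is comparable to $t^2$ for small $t$, and (\ref{sq}) is equivalent to (\ref{Ii}). When it fails, Theorems \ref{thF} and \ref{core} give a counterexample to both properties.

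Finally, if $g_i$ is non decreasing near $0$, then $\frac38t^2g_i(t^2/4)\leq H_i(t)\leq\frac12t^2g_i(t^2)$ for small $t$, and the last statement follows.
\end{proof}

\end{document}
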